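# Reoptimization with a short endgame: vanishing optimality gaps in the dynamic and stochastic knapsack problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the dynamic and stochastic knapsack problem with several resources, random rewards, random weights, $T$ periods and capacity $Tb$. Apart from boundedness, we assume only that a density exists. Take the policy that re-solves the fluid relaxation until $K$ periods remain and then follows dynamic programming. For almost every $b$, its additive optimality gap tends to zero as $K\to\infty$, uniformly in $T$. The proof also gives an expansion of the optimal value with error $o(1)$. We further show that every policy with a bounded gap earns, on the same arrivals, a reward within $O(1)$ of the optimal policy's reward in $L^1$. For unit rewards and fixed capacity, we prove that reoptimization has a bounded gap and find the exact logarithmic regret. An example shows that exceptional budgets exist.

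## 1. Introduction

In a dynamic and stochastic knapsack problem, items with random rewards and weights arrive one at a time, and each must be accepted or rejected on arrival (Kleywegt and Papastavrou 1998). With several resources, the model includes network revenue management and online linear programming. Dynamic programming solves it in principle, but over a state space that grows with both the horizon and the number of resources. The usual substitute is reoptimization, which solves a fluid relaxation in every period at the current capacity.

Reoptimization is normally compared with the fluid value or with a prophet. For continuous distributions, both benchmarks typically exceed the optimal value by order $\log T$, so they cannot reveal what the heuristic really loses. Arlotto, Kuo, and Xie (2026) compare distributions instead. For one resource and unit rewards, they prove that the reoptimized and optimal policies obey the same central limit theorem. Such a theorem does not register differences smaller than a standard deviation. Two questions remain: how far is reoptimization from the optimal policy, and how much dynamic programming is needed to close the distance?

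As an illustration, take one resource, unit rewards, uniform weights on $[0,1]$ and capacity $Tb$ with $0<b<1/2$. The reoptimized heuristic accepts weights below $\sqrt{2x/t}$ when capacity $x$ and $t$ periods remain. Our results give, for the optimal value,
$$v_T^*=T\sqrt{2b}-\Big(\frac16-\frac{\sqrt{2b}}8\Big)\log T+\text{constant}+o(1).$$
They also show that the heuristic attains this value, *including the constant*, if it hands over to dynamic programming for the last $K_T$ periods. Here $K_T$ may diverge arbitrarily slowly.

We prove the same exact optimality for any number of resources and almost every budget, with no smoothness assumption. The density may be unbounded, nowhere continuous, or zero on parts of its range. For each $\varepsilon>0$, one dynamic program of fixed length, preceded by reoptimization, is within $\varepsilon$ of optimal for every horizon.

### Organization and notation

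Section 2 discusses earlier work, Section 3 defines the model, and Section 4 states the results. Section 5 identifies the budgets at which they hold. Section 6 proves that the gap is bounded, and Section 7 proves that an endgame removes it. Proofs are in the appendices.

We write $|\cdot|$ for the Euclidean or operator norm and $\|\cdot\|_k$ for the $L^k$ norm. The constant $C$ may change from line to line and depend on the item distribution and the budget, but never on $T$ or $K$. The constant $C_\Theta$ may also depend on $\Theta$.

## 2. Literature review

With finitely many item types, reoptimization has bounded loss against the fluid value at nondegenerate budgets (Jasin and Kumar 2012). Modified policies have bounded regret against the prophet at every budget (Bumpensanti and Wang 2020, Vera and Banerjee 2021). With continuous distributions, regret is logarithmic under regularity conditions (Lueker 1998, Arlotto and Xie 2020, Li and Ye 2022, Bray 2024). Besbes et al. (2025), Jiang et al. (2025), Chen and Wang (2025) and Zhang (2026) describe how regret grows when these conditions fail.

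Fewer results compare a heuristic directly with the optimal policy. Wang and Wang (2022) prove a bounded gap in dynamic pricing with a smooth, strictly concave revenue function. For unit rewards, uniform weights and fixed capacity, Seksenbayev (2018) obtains $\sqrt{2T}-\frac1{12}\log T+O(1)$ and a bounded gap. Gnedin and Seksenbayev (2021) expand the value of the Poisson version of that problem beyond the constant term. Arlotto and Xie (2020) conjectured a bounded gap for a broad class of weight distributions.

The title of a working paper by Chen, Chen, Wang, and Zhang (2026) announces logarithmic corrections and constant optimality gaps. We have not had access to it, and we claim no priority for bounded gaps in smooth models with proportional capacity. We know of no earlier result that gives a vanishing gap for several resources, or a pathwise comparison like Theorem 2.

Three of our tools have established origins. Martingale shadow prices appear in Ata and Akan (2015) and are a form of information relaxation (Brown et al. 2010). The square-function estimate in Section 5 follows Marcinkiewicz, Stein and Zygmund (1964) and Dorronsoro (1985). The coupling in Section 7 adapts the Mineka coupling of random walks (Lindvall 1992).

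## 3. The knapsack problem with several resources and a reoptimized heuristic with an endgame

Periods are numbered backward, $t=T,\dots,1$. The items $(R_t,W_t)$ are independent copies of $(R,W)$, with $0\le R\le1$ and $W\in[0,\bar w]^d$. A policy $\pi$ chooses $y_t\in\{0,1\}$ after seeing item $t$, and it may randomize. The remaining capacity must satisfy
$$X_T=c,\qquad X_{t-1}=X_t-W_ty_t\ge0.$$
Let $\mathcal F_t$ be the information available before period $t$. The total reward is $V_T^\pi=\sum_tR_ty_t$, and its mean is $v_T^\pi(c)$. The optimal policy $\pi^*$ accepts an item that fits when $R+v^*_{t-1}(x-W)\ge v^*_{t-1}(x)$.

We assume one of the following conditions.

- **(C) Continuous weights.** $R>0$, and $W$ has a conditional density given $R$.
- **(I) Integer weights.** $W\in\mathbb Z^d$, and $R$ has a conditional density given $W$. In this case capacities are also integer vectors.

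Condition (C) covers unit rewards with a weight density, and every joint density of $(R,W)$. Condition (I) covers the multi-secretary problem and network revenue management with continuous fares.

In both cases $\mathbb P(R=p\cdot W)=0$ for every $p$. Hence $g(p)=\mathbb E(R-p\cdot W)_+$ is continuously differentiable, and
$$u(p):=-\nabla g(p)=\mathbb E[W\mathbf 1\{R>p\cdot W\}].$$
The fluid value at a *budget* $b\in(0,\infty)^d$ is
$$\phi(b)=\max\{\mathbb E[Ry]:\ \mathbb E[Wy]\le b,\ 0\le y\le 1\}=\min_{p\ge0}\{p\cdot b+g(p)\}.$$
The minimizers are the *optimal prices*, and they are the supergradients of $\phi$. For any optimal price $p$, the almost surely unique optimal fluid rule accepts when $R>p\cdot W$. It satisfies $u(p)\le b$, with equality wherever $p_i>0$.

The *reoptimized heuristic* $\widehat\pi$, in state $(t,x)$, applies the optimal fluid rule for the budget $x/t$, provided the item fits. An exhausted resource is dropped, together with the items that use it.

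The policy $\pi^K$ follows $\widehat\pi$ while $t>K$ and follows $\pi^*$ afterward. Thus $\pi^0=\widehat\pi$, and its value $v_T^K(c)$ is nondecreasing in $K$. The endgame needs only $v_1^*,\dots,v_K^*$ on $[0,K\bar w]^d$, whatever the value of $T$.

## 4. Main results

Definition 1 below specifies a set of *regular* budgets. At such a budget the optimal price $p$ is unique, and $\phi$ has a second derivative $-H$. Let $\Sigma$ be the covariance matrix of $W\mathbf 1\{R>p\cdot W\}$, let $Z\sim N(0,\Sigma)$, fix $0<\delta_0<\min_ib_i$, and put
$$\lambda_T=\sum_{t=1}^T\mathbb E\Big[\big\{\phi(b)-\phi(b+Z/\sqrt t)\big\}\mathbf 1\{|Z|\le\delta_0\sqrt t\}\Big].\tag{1}$$

**Theorem 1 (Vanishing optimality gap).** *Assume (C) or (I). Lebesgue-almost every budget is regular. Let $b$ be regular, let $\Theta<\infty$, and define*
$$\operatorname{Gap}(K)=\sup\big\{v_T^*(c)-v_T^K(c):\ T\ge1,\ |c-Tb|\le\Theta\sqrt T\big\}.$$
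*Then*
$$\operatorname{Gap}(0)<\infty\qquad\text{and}\qquad\lim_{K\to\infty}\operatorname{Gap}(K)=0.$$
*Moreover, as $T\to\infty$ and uniformly over the same capacities,*
$$v_T^*(c)=T\phi(c/T)-\lambda_T-\kappa+o(1).\tag{2}$$
*Under (C), $\kappa$ is a constant. Under (I), it depends on $c$ only through its class modulo a sublattice of finite index. Finally, $\lambda_T/\log T\to\frac12\operatorname{tr}(H\Sigma)$, and this limit is positive when $p\ne0$.*

The next theorem turns near-optimality in expectation into closeness on the same arrivals.

**Theorem 2 (Pathwise equivalence).** *In the setting of Theorem 1, every policy $\pi$ satisfies*
$$\mathbb E|V_T^\pi-V_T^*|\le C_\Theta\{1+v_T^*(c)-v_T^\pi(c)\}.$$

In particular, the unscaled rewards of $\widehat\pi$ and $\pi^*$ are at bounded Wasserstein distance.

We also treat the fixed-capacity model of Arlotto, Kuo, and Xie (2026). There $d=1$, $R\equiv1$, and the weights have a distribution $F$ that may be unbounded. The threshold $\epsilon_T(c)$ solves $\int_0^{\epsilon}w\,dF(w)=c/T$. Let $V_T^{\mathrm{off}}$ be the prophet's number of selections.

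**Theorem 3 (Fixed capacity).** *Fix $c>0$. Suppose that near zero $F$ has density $Aw^{r-1}\{1+O(w^\alpha)\}$, where $A,r,\alpha>0$. Then*
$$v_T^*(c)=TF(\epsilon_T(c))-\frac{\log T}{2(r+1)(r+2)}+O(1),$$
$$\widehat v_T(c)=v_T^*(c)+O(1),\qquad\mathbb E V_T^{\mathrm{off}}=TF(\epsilon_T(c))+O(1).$$
*The inequality of Theorem 2 also holds, with a constant depending on $F$ and $c$.*

Their typical class satisfies this hypothesis with $\alpha=3/4$. The proof also covers their version of the heuristic, which rejects a fixed number of final items. For this class, Theorem 3 confirms the bounded-gap conjecture of Arlotto and Xie (2020) and shows that their logarithmic regret bound has the right order.

The words "almost every" cannot be removed from Theorem 1.

**Proposition 1 (An exceptional budget).** *Let $d=1$ and $R\equiv1$, and let the weight density be $1/2$ on $[0,\frac12)$ and $3/2$ on $[\frac12,1]$. For $c=T/16$,*
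$$v_T^*(c)-v_T^K(c)\ge C^{-1}\log T-K-C.$$

The proof of Theorem 1 has three steps. First, at almost every budget the fluid price is nearly affine at all small scales, with square-summable errors. Second, this makes the heuristic's price nearly a martingale, and duality then bounds the gap. Third, a coupling shows that the remainder in (2) varies only on the scale $\sqrt T$ in $c$, and a maximum principle forces it to be constant.

## 5. Regular budgets and their properties

**Definition 1 (Regular budgets).** A budget $b$ with an optimal price $p\in(0,\infty)^d$ is *regular* if the following conditions hold.

**(R1)** For a symmetric matrix $H$, every optimal price at $y$ equals $p-H(y-b)+o(|y-b|)$ as $y\to b$.

**(R2)** There are a compact set $E\ni b$, a constant $n$, and a Lipschitz map $\tilde p:\mathbb R^d\to\mathbb R^d$ such that, for every $e\in E$:

- every optimal price at $y$ is within $n|y-e|$ of $\tilde p(e)$ whenever $|y-e|<1/n$;
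- the following margin condition holds:
$$\mathbb E\big[|W|\,\mathbf 1\{|R-\tilde p(e)\cdot W|\le s|W|\}\big]\le ns\qquad\text{for all }s>0.\tag{3}$$

**(R3)** There is a bounded sequence of matrices $A_t$ such that, with $\beta_t(y)=|\tilde p(y)-p-A_t(y-b)|+\operatorname{dist}(y,E)$,
$$\sum_{t\ge1}\Big\{\int\beta_t(b+x/\sqrt t)^2e^{-|x|}\,dx+\sum_{s>t}\frac{|A_s-A_t|^2}{s^2}\Big\}<\infty.\tag{4}$$

**(R4)** $\Sigma$ is nonsingular and $\mathbb P(R<p\cdot W)>0$. Under (I), no weight $w$ satisfies $\operatorname{ess\,sup}(R\mid W=w)=p\cdot w$.

A general budget is regular if it has an optimal price $p$, with support $S$, such that $u_i(p)<b_i$ for $i\notin S$ and $b_S$ is regular in the *reduced problem*. The reduced problem keeps only the resources in $S$. If $S$ is empty, the second requirement is void.

If the price is smooth near $b$ and (3) holds there, one can take $E$ to be a ball and $A_t=-H$. This covers the example in the introduction. Smoothness is not needed, however.

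**Proposition 2.** *Under (C) or (I), almost every budget is regular.*

Fix a regular $b$ with all prices positive, and choose $\delta$ small and $t_0$ large. Start $\widehat\pi$ from $c=Tb+\sqrt Tz$, where $T>t_0$ and $|c/T-b|\le\delta/2$. Let $\tau$ be the first period, that is, the largest $t$, in which $t=t_0$ or $|\widehat X_t/t-b|>\delta$. Put
$$M_t=\widehat X_{t\vee\tau}/(t\vee\tau).$$
For $t>\tau$, every item fits and every fluid constraint binds, so the expected consumption is $M_t$. Hence $M$ is a martingale with $|M_{t-1}-M_t|\le C/t$.

Extend the item sequence to indices $s>T$, and define
$$\zeta_s=W_s\mathbf 1\{R_s>p\cdot W_s\}-b,\qquad G_t=b-\sum_{s>t}\frac{\zeta_s}{s-1},\qquad G_t'=\frac cT-\sum_{t<s\le T}\frac{\zeta_s}{s-1}.$$

**Lemma 1 (The capacity process).** *For $1\le t\le T$, the following hold.*

*(i) $\mathbb P(\tau\ge t)\le Ce^{-t/C}$.*

*(ii) Each of $M_t-b$, $G_t-b$ and $G'_t-b$ has $L^4$ norm at most $C(1+|z|)t^{-1/2}$. Also,*
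$$\|(M_t-G_t')\mathbf 1\{t>\tau\}\|_2\le C(1+|z|)t^{-3/4},\qquad\|G_t'-G_t\|_2\le C(1+|z|)T^{-1/2}.$$

*(iii) If $h(b)=0$ and $|h(y)-h(y')|\le(|y-b|+|y'-b|)\,|y-y'|$ for all $y,y'$, then*
$$|\mathbb Eh(G_t)-\mathbb Eh(b+Z/\sqrt t)|\le Ct^{-7/6}.$$

**Lemma 2 (Slack resources).** *It suffices to prove the assertions of Theorems 1 and 2 at regular budgets whose prices are all positive.*

We make this assumption in Sections 6 and 7.

## 6. Price martingales and a bounded optimality gap

Let $\Lambda_T,\dots,\Lambda_0$ be a bounded martingale in $\mathbb R_+^d$. Write $a_t=R_t-\Lambda_{t-1}\cdot W_t$ and $y_t^\circ=\mathbf 1\{a_t>0\}$. The *loss* of a policy is
$$L^\pi=\sum_t\ell_t^\pi+\Lambda_0\cdot X_0^\pi\ge0,\qquad\ell_t^\pi=|a_t|\,|y_t^\pi-y_t^\circ|.$$
Summation by parts gives the pathwise identity
$$V_T^\pi=\Lambda_T\cdot c+\sum_t(a_t)_+-L^\pi+\sum_t(\Lambda_{t-1}-\Lambda_t)\cdot X_t^\pi.\tag{5}$$
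The last sum has mean zero, so maximizing the expected reward is the same as minimizing $\mathbb EL^\pi$.

The next proposition needs neither (C) nor (I), and it allows unbounded weights. Its parameter $q$ equals one for proportional capacity and is the acceptance probability for fixed capacity.

**Proposition 3 (Verification and stability).** *Let $q\in(0,1]$, $B\ge1$ and $s_0>0$. Let $\tau\ge1/q$ be a stopping time, and let $\eta_t\in(0,s_0]$ be $\mathcal F_t$-measurable. Assume the following.*

*(a) Every coordinate of $\Lambda_0$ is at least $1/B$, $\Lambda_{t-1}=\Lambda_t$ for $t\le\tau$, and $\mathbb E[|\Lambda_{t-1}-\Lambda_t|^2\mid\mathcal F_t]\le B/(qt^2)$.*

*(b) For $0<s\le s_0$,*
$$\mathbb E[|W_t|\mathbf 1\{|a_t|\le s|W_t|\}\mid\mathcal F_t]\le Bq(s+\eta_t).$$
*Also, $|W_t|\le B$ whenever $|a_t|\le s_0|W_t|$.*

*(c) For $t>\tau$, $\widehat y_t=y_t^\circ$ unless $|a_t|\le\eta_t|W_t|$.*

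*(d) $\mathbb E[(a_t)_+\mid\mathcal F_t]\le Bq$ for $t\le\tau$, and $\Lambda_0\cdot\widehat X_\tau\le Bq\tau$.*

*Put $\Xi=1+q\,\mathbb E[\tau+\sum_t\eta_t^2]$. Then, for a constant $C$ depending only on $B$ and $s_0$, and for every policy $\pi$,*
$$v_T^*-\widehat v_T\le C\Xi,\qquad\mathbb E|V_T^\pi-\widehat V_T|\le C(\Xi+v_T^*-v_T^\pi).$$

Condition (4) supplies a martingale for which $\Xi$ is bounded.

**Proposition 4 (Bounded gap).** *If $|c-Tb|\le\Theta\sqrt T$, then $v_T^*-\widehat v_T\le C_\Theta$. Moreover, $\mathbb E|V_T^\pi-\widehat V_T|\le C_\Theta(1+v_T^*-v_T^\pi)$ for every $\pi$.*

## 7. From a bounded gap to a vanishing gap

The upper bound supplied by (5) also applies to policies that accept fractions of items. It therefore cannot account for the cost of indivisibility, and a different argument is needed to reach $o(1)$.

From now on, losses refer to the constant martingale $\Lambda\equiv p$. By (5), the expected losses of $\pi^*$ and $\pi^K$ are
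$$\rho_T(c)=Tg(p)+p\cdot c-v_T^*(c),\qquad\rho_T^K(c)=Tg(p)+p\cdot c-v_T^K(c).$$

Under (C), let $\mathbb L=\mathbb R^d$. Under (I), let $\mathbb L$ be the lattice generated by the weights $w$ with $\mathbb P(W=w,\ R>p\cdot w)>0$. By (R4), it has finite index in $\mathbb Z^d$. Also by (R4), if $\delta$ is small, the heuristic stays in $c+\mathbb L$ until period $\tau$.

**Lemma 3 (The loss of reoptimization).** *Write $c=Tb+\sqrt Tz$.*

*(i) For all $c\ge0$, $\rho_T(c)\le\lambda_T+C(1+|z|^2)$. If $|z|\le\Theta$, then also $\rho_T(c)\ge\lambda_T-C_\Theta$.*

*(ii) Let $K\to\infty$ and $K/T\to0$, with $|z|\le\Theta$. Then*
$$\rho_T^K(c)-\lambda_T=\tfrac12z^\top Hz-\tfrac12\operatorname{tr}(H\Sigma)+\mathbb E\big[\{\rho_K(\widehat X_K)-\lambda_K\}\mathbf 1\{\tau<K\}\big]+o(1).$$
*Moreover, $\sqrt K(M_K-b)$ converges in distribution to $Z$ and has bounded fourth moments.*

The next lemma rules out isolated capacities at which the optimal policy does unusually well.

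**Lemma 4 (Equicontinuity of the optimal loss).** *Let $x$ and $x'$ lie within $\Theta\sqrt T$ of $Tb$, with $x-x'\in\mathbb L$ and $|x-x'|\le\gamma\sqrt T$. If $\gamma\ge T^{-1/2}$, then*
$$|\rho_T(x)-\rho_T(x')|\le C_\Theta\sqrt\gamma.$$

**Proposition 5 (Convergence of the optimal loss).** *For each class $\mathcal C$ of capacities modulo $\mathbb L$, there is a constant $\kappa$ such that*
$$\rho_T(Tb+\sqrt Tz)=\lambda_T+\kappa+\tfrac12z^\top Hz+o(1),$$
*uniformly over bounded $z$ with $Tb+\sqrt Tz\in\mathcal C$.*

## 8. Closing remarks

At almost every budget, reoptimization loses essentially nothing before the last few periods. Its logarithmic shortfall against the fluid value is shared by the optimal policy, and the remaining difference can be recovered by a dynamic program whose length does not depend on the horizon.

Several questions remain open. Our proof gives no rate for $\operatorname{Gap}(K)$, and its constants depend on the budget and the distribution. At fixed capacity we prove a bounded gap, not a vanishing one. We also do not treat distributions that have no density of either kind.

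## Appendix A. Proofs of the results in Section 5

**Proof of Proposition 2.** We first consider budgets with an optimal price $p\in(0,\infty)^d$. These satisfy $b=u(p)$.

*Step 1: $u$ maps null sets to null sets.* Take $d$ independent items. When their weights are linearly independent, let $P$ be the solution of $P\cdot W_j=R_j$, $j=1,\dots,d$. We claim that for every Borel set $A$,
$$\operatorname{vol}\,\partial g(A)=\frac1{d!}\,\mathbb E\big[|\det(W_1,\dots,W_d)|\,\mathbf 1\{P\in A\}\big].\tag{6}$$

Suppose first that the item law has finite support. Then $-\partial g(p)$ is a translate of the sum of the segments $[0,\mathbb P\{(r,w)\}\,w]$ over the items with $r=p\cdot w$. The volume of a sum of segments is the sum of the absolute determinants of its $d$-element subsets (Shephard 1974). This proves (6) in the finite case.

Now approximate a general law weakly by finitely supported laws. The functions $g$ converge locally uniformly, so their Monge–Ampère measures, which are the left sides of (6), converge vaguely (Figalli 2017, Chapter 2). The right sides converge as well. Indeed, for continuous and compactly supported $\chi$, the function $|\det|\,\chi(P)$, extended by zero where the determinant vanishes, is bounded and continuous. This proves (6).

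Under either (C) or (I), $R/|W|$ has a conditional density given $W/|W|$ on $\{W\ne0\}$. Given the $d$ directions, $P$ is an invertible linear function of the $d$ ratios, so it has a density. Thus the measure in (6) is absolutely continuous.

*Step 2: (R1) and (R2).* We use Alexandrov's theorem in the form given by Mignot (1976). For a finite convex function and almost every point $x$, all subgradients at $y$ agree up to $o(|y-x|)$ with one affine map that has a symmetric linear part.

Applied to $-\phi$, this gives (R1) almost everywhere. Applied to $g$, and combined with Step 1, it shows that for almost every budget under consideration,
$$\mathbb E\big(|h\cdot W|-|R-p\cdot W|\big)_+=g(p+h)+g(p-h)-2g(p)\le C|h|^2\quad\text{for all }h.$$
For large $h$, the inequality holds because $g$ is Lipschitz.

Let $h$ range over $2s\sqrt d$ times the coordinate vectors. On $\{|R-p\cdot W|\le s|W|\}$, one of the $d$ integrands is at least $s|W|$. Summing over the coordinates proves the margin condition at $p$.

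Let $E_n$ be the set of $e\in[1/n,n]^d$ with an optimal price $p(e)$ of norm at most $n$ that satisfies both requirements in (R2), with $p(e)$ in place of $\tilde p(e)$. This set is compact, because both requirements pass to limits. For (3), use Fatou's lemma with a slightly larger $s$. The map $p(\cdot)$ is single-valued and Lipschitz on $E_n$, so it has a compactly supported Lipschitz extension $\tilde p$. The sets $E_n$ cover almost all the budgets under consideration.

*Step 3: (R3).* Fix $E=E_n$. Let $A_t(b)$ be the derivative at $b$ of the convolution of $\tilde p$ with the $N(0,I/t)$ density. These matrices are bounded. We show that the sum in (4) is integrable over $b\in E$, and therefore finite for almost every $b\in E$.

As a function of $b$, the expression $\tilde p(b+x/\sqrt t)-\tilde p(b)-A_t(b)x/\sqrt t$ is obtained from $\tilde p$ by the Fourier multiplier
$$e^{i\xi\cdot x/\sqrt t}-1-i\,\frac{\xi\cdot x}{\sqrt t}\,e^{-|\xi|^2/2t}.$$
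Its modulus is at most $C(1+|x|)^2\min(|\xi|^2/t,1)$. Since $\sum_t\min(|\xi|^4/t^2,1)\le C|\xi|^2$, Plancherel's theorem bounds this contribution by $C\int|D\tilde p|^2$.

The same bound holds for the terms $|A_s-A_t|^2$, because
$$\sum_{t\ge1}\sum_{s>t}s^{-2}\big(e^{-|\xi|^2/2s}-e^{-|\xi|^2/2t}\big)^2\le C.$$
To see this, note that the inner sum is at most $|\xi|^4/t^3$ when $t\ge|\xi|^2$. Otherwise it is at most $\sum_ss^{-2}e^{-|\xi|^2/s}\le C|\xi|^{-2}$.

For the distance term, put $y=b+x/\sqrt t$ and use
$$\sum_tt^{d/2}e^{-\sqrt t|y-b|}\le C|y-b|^{-d-2}e^{-|y-b|/2}.$$
For $y\notin E$ we have $\int_E|y-b|^{-d-2}\,db\le C\operatorname{dist}(y,E)^{-2}$. This contribution is therefore at most $C\int e^{-\operatorname{dist}(y,E)/2}\,dy<\infty$.

*Step 4: (R4).* If $\mathbb P(R<p\cdot W)=0$, then $b=\mathbb EW$, which is a single point. Exclude it. If $\Sigma$ is then singular, the accepted weights lie almost surely in a proper subspace. This is impossible under (C). Under (I), it places $b$ in one of finitely many proper subspaces. The last requirement of (R4) excludes finitely many hyperplanes of prices, and hence a null set of budgets by Step 1.

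*Step 5: slack resources.* Each reduced problem inherits (C) or (I). If $p$ is an optimal price at $b$ with support $S$, then $p_S$ is a positive optimal price at $b_S$ in the reduced problem. By Steps 1–4, outside a null set $b_S$ is regular and determines $p$. For $i\notin S$, the equation $b_i=u_i(p)$ then defines a graph over $b_S$, which is null. There are finitely many choices of $S$. ∎

**Proof of Lemma 1.** If $\tau\ge t>t_0$, then $|M_s-M_T|>\delta/2$ for some $s\ge t$. The squared bounds on the increments up to period $t$ sum to at most $C/t$, so Azuma's maximal inequality gives (i). The same increment bounds give the $L^4$ estimates. The last estimate in (ii) follows from
$$G_t'-G_t=\frac z{\sqrt T}+\sum_{s>T}\frac{\zeta_s}{s-1}.$$

For $s>\tau$, put $\xi_s=W_s\widehat y_s-M_s$, so that $M_{s-1}=M_s-\xi_s/(s-1)$. The heuristic's price $p_s$ is within $n|M_s-b|$ of $p$. The rules with prices $p_s$ and $p$ can differ only when $|R_s-p\cdot W_s|\le|p_s-p||W_s|$. By (3),
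$$\mathbb E[|\xi_s-\zeta_s|^2\mid\mathcal F_s]\le C|M_s-b|.$$
On $\{t>\tau\}$, the difference $G_t'-M_t$ equals the orthogonal sum $\sum_{s>t}\mathbf 1\{s>\tau\}(\xi_s-\zeta_s)/(s-1)$. The second moment of this sum is at most $C(1+|z|)\sum_{s>t}s^{-5/2}$. This proves (ii).

For (iii), mollify $h$ at radius $\varepsilon=t^{-2/3}$. The result satisfies
$$|h_\varepsilon-h|(y)\le C\varepsilon(|y-b|+\varepsilon),\qquad|D^3h_\varepsilon(y)|\le C\varepsilon^{-2}(|y-b|+\varepsilon).$$
Replace the $\zeta_s$ one at a time by independent copies of $Z$. The first two moments agree, and each hybrid sum is within $Ct^{-1/2}$ of $b$ in $L^2$. By Taylor's formula, the total error, including the mollification, is at most
$$C\varepsilon t^{-1/2}+C\varepsilon^{-2}t^{-1/2}\sum_{s>t}s^{-3}\le Ct^{-7/6}.$$
The resulting Gaussian has covariance $\{t^{-1}+O(t^{-2})\}\Sigma$. Changing this to $\Sigma/t$ costs $O(t^{-2})$. ∎

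**Proof of Lemma 2.** Let $3\delta'=\min_{i\notin S}\{b_i-u_i(p)\}$. Run the reduced version of $\pi^K$, with $K\le\sqrt T$, and record its use of the other resources. If $S$ is empty, this policy accepts everything, and we put $\tau=0$.

For small $\delta$, continuity of $u$ shows that the expected use of resource $i\notin S$ is at most $u_i(p)+\delta'$ in each period $t>\tau\vee K$. By Azuma's inequality and Lemma 1(i), for large $T$ the following hold with probability at least $1-C_\Theta e^{-T/C}$:
$$\bar w(\tau\vee K)\le\delta'T,\qquad X_{t,i}\ge t\{u_i(p)+\delta'\}+\delta'T\quad\text{for all }t\ge\tau\vee K,\ i\notin S.$$

On this event, the reduced fluid rule is feasible, and hence optimal, for the full fluid problem while $t>\tau\vee K$. Afterward, the resources outside $S$ can accommodate every remaining item. The full and reduced versions of $\pi^K$ therefore make the same decisions, and their values differ by $o(1)$.

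The reduced optimal value is at least the full one. Together with monotonicity in $K$, this transfers the statements about $\operatorname{Gap}(K)$ and shows that the two optimal values differ by $o(1)$.

Near $b$, the two fluid values agree. The two versions of (1) therefore differ by a convergent series, and (2) transfers. Finally, every policy for the full problem is feasible in the reduced problem, so Theorem 2 transfers by the triangle inequality. ∎

## Appendix B. Proofs of the results in Section 6

**Proof of Proposition 3.** For $t>\tau$, conditions (b) and (c) give $\mathbb E[\widehat\ell_t\mid\mathcal F_t]\le2Bq\eta_t^2$. The price is constant from period $\tau$ on, so
$$\sum_{t\le\tau}\widehat\ell_t+\Lambda_0\cdot\widehat X_0=\sum_{t\le\tau}\{(a_t)_+-R_t\widehat y_t\}+\Lambda_0\cdot\widehat X_\tau.$$
By (d), this has mean at most $2Bq\,\mathbb E\tau$. Hence $\mathbb E\widehat L\le C\Xi$. Taking expectations in (5) gives
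$$v_T^*-\widehat v_T\le\mathbb E\widehat L\le C\Xi,\qquad\mathbb EL^\pi\le C\Xi+v_T^*-v_T^\pi.\tag{7}$$

For the pathwise bound, define
$$D_t^\pi=|W_t||y_t^\pi-y_t^\circ|,\qquad J_t^\pi=|X_0^\pi|+\sum_{s\le t}D_s^\pi.$$
Since $X_t=X_0+\sum_{s\le t}W_sy_s$, we have $|X_t^\pi-\widehat X_t|\le J_t^\pi+\widehat J_t$. For a sequence $x$, define the seminorm
$$\|x\|_*^2=\sum_{1/q<t\le T}\frac{x_t^2}{qt^2}.$$
The constant sequence $1$ has seminorm at most $\sqrt2$.

A square-integrable martingale $N$ started at zero satisfies $\mathbb E|N|\le3\mathbb E\langle N\rangle^{1/2}$, where $\langle N\rangle$ is its predictable quadratic variation (Lenglart 1977). Subtracting two copies of (5) and using (a), we obtain
$$\mathbb E|V_T^\pi-\widehat V_T|\le\mathbb EL^\pi+\mathbb E\widehat L+3\sqrt B\,\mathbb E\big[\|J^\pi\|_*+\|\widehat J\|_*\big].$$
By (7), it remains to show that $\mathbb E\|J^\pi\|_*\le C(\Xi+\mathbb EL^\pi)$ for every policy.

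Drop the superscript, and put $D_s'=D_s\mathbf 1\{|a_s|\le s_0|W_s|\}$. Then $D'_s\le B$ and $D_s-D_s'\le\ell_s/s_0$. Also $|X_0|\le BL$. Therefore
$$J_t\le CL+\sum_{s\le t}D_s'.$$

Let $m_s=\mathbb E[D_s'\mid\mathcal F_s]$ and $l_s=\mathbb E[\ell_s\mid\mathcal F_s]$. Condition (b) gives $m_s\le Bq(h+\eta_s)+l_s/h$ for $0<h\le s_0$, and it gives $m_s\le Bq(s_0+\eta_s)$. Use the first bound with $h=\sqrt{l_s/q}$ when this is at most $s_0$, letting $h\downarrow0$ if $l_s=0$. Use the second bound otherwise. In both cases $m_s\le C(q\eta_s+\sqrt{ql_s})$, so
$$q^{-1}\,\mathbb E\sum_sm_s^2\le C(\Xi+\mathbb EL).\tag{8}$$

Hardy's inequality gives
$$\Big\|\sum_{s\le t}m_s\Big\|_*^2\le\frac4q\sum_sm_s^2.$$
The variables $D_s'-m_s$ are orthogonal, with variances at most $B\,\mathbb Em_s$. Hence
$$\mathbb E\Big\|\sum_{s\le t}(D_s'-m_s)\Big\|_*^2\le2B\sum_s\mathbb Em_s\min\Big(1,\frac1{qs}\Big)\le C\sum_s\Big\{\frac{\mathbb Em_s^2}q+q\min\Big(1,\frac1{q^2s^2}\Big)\Big\}.$$
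By (8), both of these squared seminorms have mean at most $C(\Xi+\mathbb EL)$. Since $\Xi\ge1$, the required bound follows. ∎

**Proof of Proposition 4.** Bounded horizons are trivial, so assume that $|c/T-b|\le\delta/2$ and $T>t_0$. Put
$$\Lambda_t=p+\sum_{t\vee\tau'<s\le T}A_s(M_{s-1}-M_s).$$
Here $\tau'$ is the first period in which either $t=\tau$ or the unstopped sum exceeds $\frac14\min_ip_i$ in norm. As in Lemma 1(i), $\mathbb E\tau'\le C$. For large $t_0$, conditions (a) and (d) of Proposition 3 hold with $q=1$ and stopping time $\tau'$.

For $t\le\tau'$, put $\eta_t=1$, so that (b) is immediate. For $t>\tau'$, put
$$\eta_t=C_1\big\{|\Lambda_t-\tilde p(M_t)|+\operatorname{dist}(M_t,E)+1/t\big\}.$$
These variables are bounded by a constant $s_0\ge1$.

Let $e$ be a point of $E$ nearest to $M_t$. Then $|M_t-e|\le\delta<1/n$. By (R2), if $C_1$ is large, $\Lambda_{t-1}$ is within $\eta_t$ of both $\tilde p(e)$ and the heuristic's price. The first fact and (3) give (b). The second gives (c).

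It remains to bound $\mathbb E\sum_{t>\tau'}\eta_t^2$. For $t>\tau'$,
$$\Lambda_t-p-A_t(M_t-b)=\sum_{t<s\le T}(A_s-A_t)(M_{s-1}-M_s)-A_t(c/T-b).$$
By orthogonality,
$$\mathbb E[\eta_t^2\mathbf 1\{t>\tau'\}]\le C\Big\{\sum_{s>t}\frac{|A_s-A_t|^2}{s^2}+\frac{\Theta^2}T+\frac1{t^2}+\mathbb E[\beta_t(M_t)^2\mathbf 1\{t>\tau\}]\Big\}.$$

The functions $\beta_t$ are uniformly Lipschitz and vanish at $b$. Use Lemma 1(ii) to pass from $M_t$ to $G_t$, and apply Lemma 1(iii) to a multiple of $\beta_t^2$. Since $\Sigma$ is nonsingular, the density of $Z$ is at most $Ce^{-|x|}$. Therefore
$$\mathbb E[\beta_t(M_t)^2\mathbf 1\{t>\tau\}]\le C\int\beta_t(b+x/\sqrt t)^2e^{-|x|}\,dx+C_\Theta(t^{-7/6}+T^{-1}).$$
Summing over $t\le T$ and using (4) gives $\Xi\le C_\Theta$. Now apply Proposition 3. ∎

## Appendix C. Proofs of the results in Section 7 and of Theorems 1 and 2

Fix $0<\delta_1<\min_ip_i$, and define on all of $\mathbb R^d$
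$$\psi(y)=\max_{|p'-p|\le\delta_1}\{g(p)-g(p')+(p-p')\cdot y\}.$$
This function is nonnegative, convex and Lipschitz. Near $b$ it equals $g(p)+p\cdot y-\phi(y)$. By (R1), its subgradients are $H(y-b)+o(|y-b|)$ near $b$, so they are $O(|y-b|)$ everywhere.

A multiple of $\psi$ therefore satisfies the hypothesis of Lemma 1(iii). By the symmetry of $Z$,
$$\mathbb E\psi(G_t)=\lambda_t-\lambda_{t-1}+O(t^{-7/6}),\qquad0\le\lambda_t-\lambda_{t-1}\le C/t.\tag{9}$$

**Proof of Lemma 3.** Suppose that $T>t_0$ and $|c/T-b|\le\delta/2$. In a period $t>\tau$, the heuristic's conditional expected loss is $g(p)+p\cdot M_t-\phi(M_t)=\psi(M_t)$. From period $\tau$ on, the expected loss of any policy is at most $\tau g(p)+p\cdot\widehat X_\tau\le C\tau$. Hence
$$\rho_T^K(c)=\sum_{K<t\le T}\mathbb E[\psi(M_t)\mathbf 1\{t>\tau\}]+\mathbb E[\rho_K(\widehat X_K)\mathbf 1\{\tau<K\}]+O\big(\mathbb E[\tau\mathbf 1\{\tau\ge K\}]\big).\tag{10}$$
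Lemma 1 and the Cauchy–Schwarz inequality give
$$\big|\mathbb E[\psi(M_t)\mathbf 1\{t>\tau\}]-\mathbb E\psi(G_t')\big|\le C(1+|z|^2)t^{-5/4},\tag{11}$$
$$|\mathbb E\psi(G_t')-\mathbb E\psi(G_t)|\le C(1+|z|^2)(tT)^{-1/2}.$$

Taking $K=0$ and summing with (9), we find
$$|\rho_T^0(c)-\lambda_T|\le C(1+|z|^2).$$
Since $\rho_T\le\rho^0_T$, this proves the upper bound in (i). If instead $T\le t_0$ or $|c/T-b|>\delta/2$, then $\rho_T(c)\le Tg(p)+p\cdot c\le C(1+|z|^2)$ directly. The lower bound in (i) follows from Proposition 4.

For (ii), write $\psi(y)=\frac12(y-b)^\top H(y-b)+\psi_1(y)$. The quadratic part contributes exactly
$$\frac{z^\top Hz}{2T}-\frac12\operatorname{tr}(H\Sigma)\sum_{s\ge T}s^{-2}$$
to $\mathbb E\psi(G_t')-\mathbb E\psi(G_t)$. Summed over $K<t\le T$, this equals $\frac12z^\top Hz-\frac12\operatorname{tr}(H\Sigma)+o(1)$.

On the ball of radius $s$ about $b$, the function $\psi_1$ has Lipschitz constant at most $s\,\omega(s)$, where $\omega$ is bounded and $\omega(0+)=0$. By Lemma 1(ii),
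$$\mathbb E|\psi_1(G_t')-\psi_1(G_t)|\le\varepsilon_t(tT)^{-1/2}.$$
Here $\varepsilon_t\to0$, and the sequence $\varepsilon_t$ does not depend on $T$ or on $z$ with $|z|\le\Theta$. These terms sum to $o(1)$.

The errors in (9) and (11), summed over $t>K$, are $O(K^{-1/6})$. The last term of (10) and $\lambda_K\mathbb P(\tau\ge K)$ both tend to zero. This proves the expansion.

Finally, $\sqrt K(G_K-b)$ converges in distribution to $Z$ by the Lindeberg central limit theorem. Parts (i) and (ii) of Lemma 1 give the corresponding assertions for $\sqrt K(M_K-b)$. ∎

**Proof of Lemma 4.** By Lemma 3(i), we may assume that $T$ is large and $\gamma$ is small. The *price rule* accepts an item when $R>p\cdot W$. Write $\chi=W\mathbf 1\{R>p\cdot W\}$ for its consumption.

*Step 1: swaps.* A *swap with step $a$* is a measure $\nu$ on pairs of items $(I,I')$ with these properties:

- its total mass is at least $\theta$;
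- its two marginals sum to at most the item law;
- both items satisfy $|R-p\cdot W|\ge\theta$, and $\chi(I)-\chi(I')=a$.

Here $\theta>0$ is a small constant.

Under (C), a swap exists for every sufficiently small $a$. Restrict the conditional density of $W$ to $\{r-p\cdot w\ge\theta\}$, and call the result $f(w\mid r)$. Give the pair $((r,w+a),(r,w))$ the measure
$$\tfrac12\min\{f(w+a\mid r),f(w\mid r)\}\,dw\,\mathbb P(R\in dr).$$
Continuity of translation in $L^1$ bounds its mass below, uniformly over small $a$.

Under (I), each generator $w$ of $\mathbb L$ is the step of a swap. Use the product of the item law restricted to $\{W=w,\ R-p\cdot W\ge\theta\}$ and the item law restricted to $\{R-p\cdot W\le-\theta\}$. Both have positive mass for small $\theta$, by the definition of $\mathbb L$ and (R4). Reversing the pairs gives the step $-w$.

In either case, $x'-x$ is a sum of boundedly many terms $ja$, where $a$ is the step of a swap and $j$ is an integer with $0\le j\le C\gamma\sqrt T$. After adjusting $\gamma$ and $\Theta$ by constant factors, it suffices to prove
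$$\rho_T(x+ja)-\rho_T(x)\le C_\Theta\sqrt\gamma\qquad\text{when }1\le j\le\gamma\sqrt T,\quad T^{-1/2}\le\gamma\le\tfrac14.$$

*Step 2: the coupling.* Run the optimal policy from $x$, with capacity $X_t$ and conditional expected loss $l_t=\mathbb E[\ell_t\mid\mathcal F_t]$. Let $\nu_t$ be the restriction of $\nu$ to those pairs on both of whose items this policy, in state $(t,X_t)$, agrees with the price rule. A disagreement on such an item costs at least $\theta$, so the mass of $\nu_t$ satisfies
$$|\nu_t|\ge\theta-l_t/\theta.\tag{12}$$

A second system starts from $x+ja$. Draw the items of the two systems jointly from the sum of $\nu_t$, its reversal, and the remaining mass of the item law placed on the diagonal. Both marginals equal the item law. On the diagonal, the second system copies the first system's decision. Otherwise it uses the price rule. This is an admissible randomized policy, because the second decision maker can simulate the first system.

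The two systems incur the same loss in every period. Their capacities satisfy $X_t'-X_t=j_ta$, where $j_T=j$ and $j_t$ moves up or down by one with conditional probability $|\nu_t|$ each.

Stop in the first period $\sigma$ in which one of the following occurs:
$$j_t=0,\qquad j_t\ge\sqrt{\gamma T},\qquad|X_t-tb|>(\Theta+1)\sqrt T,\qquad T-t\ge\gamma T.$$
Until then, every item fits in both systems. From period $\sigma$ on, the second system acts optimally. The dynamic programming principle gives
$$\rho_T(x)=\mathbb E\Big[\sum_{t>\sigma}l_t+\rho_\sigma(X_\sigma)\Big],\qquad\rho_T(x+ja)\le\mathbb E\Big[\sum_{t>\sigma}l_t+\rho_\sigma(X_\sigma')\Big].$$

We have $\sigma\ge T/2$, and both $X_\sigma$ and $X'_\sigma$ lie within $C_\Theta\sqrt\sigma$ of $\sigma b$. By Lemma 3(i) and (9), the quantities $\rho_T(x)$, $\rho_\sigma(X_\sigma)$ and $\rho_\sigma(X'_\sigma)$ are all within $C_\Theta$ of $\lambda_T$. Therefore
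$$\mathbb E\sum_{t>\sigma}l_t\le C_\Theta,\qquad\rho_T(x+ja)-\rho_T(x)\le C_\Theta\,\mathbb P(j_\sigma\ne0).\tag{13}$$

*Step 3: the coupling usually succeeds.* We bound the three ways of stopping with $j_\sigma\ne0$.

First, $j_t$ is a nonnegative martingale, so $\mathbb P(j_\sigma\ge\sqrt{\gamma T})\le\sqrt\gamma$.

Second, by (3), the conditional expected consumption of the optimal policy differs from $b$ by at most
$$\inf_{s>0}(ns+l_t/s)=2\sqrt{nl_t}.$$
At most $2\gamma T$ periods elapse. Using (13) and the Cauchy–Schwarz inequality for the drift, and orthogonality for the martingale part,
$$\mathbb E\big|(X_\sigma-\sigma b)-(x-Tb)\big|\le C_\Theta\sqrt{\gamma T}.$$
Thus $\mathbb P\big(|X_\sigma-\sigma b|>(\Theta+1)\sqrt T\big)\le C_\Theta\sqrt\gamma$.

Third, optional stopping gives
$$2\,\mathbb E\sum_{t>\sigma}|\nu_t|\le\mathbb Ej_\sigma^2\le(\sqrt{\gamma T}+1)\,j\le2\gamma^{3/2}T.$$
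Together with (12) and (13), this yields $\mathbb E(T-\sigma)\le C\gamma^{3/2}T+C_\Theta$. Since $\gamma\ge T^{-1/2}$, Markov's inequality gives $\mathbb P(T-\sigma\ge\gamma T)\le C_\Theta\sqrt\gamma$.

Substituting the three bounds into (13) completes the proof. ∎

**Proof of Proposition 5.** For $z\in\mathbb R^d$, define
$$\Phi_T(z)=\rho_T(x)-\lambda_T-\tfrac12z^\top Hz,$$
where $x$ is a nonnegative point of $\mathcal C$ nearest to $Tb+\sqrt Tz$. By Lemma 3(i), these functions are locally uniformly bounded, and they are at most $C(1+|z|^2)$. By Lemma 4, they are asymptotically equicontinuous on compact sets. Every subsequence therefore has a further subsequence that converges locally uniformly to a continuous function.

Suppose that $\Phi_{K_j}\to\Phi$ and $K_j/T_j\to0$. Start from $c_j\in\mathcal C$ with $(c_j-T_jb)/\sqrt{T_j}\to z$. On $\{\tau<K_j\}$, the heuristic is still in $\mathcal C$ in period $K_j$.

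Apply Lemma 3(ii). The quadratic upper bound and the fourth-moment bound justify the reverse Fatou lemma. Since $\mathbb E[Z^\top HZ]=\operatorname{tr}(H\Sigma)$, we obtain
$$\limsup_j\big\{\rho_{T_j}^{K_j}(c_j)-\lambda_{T_j}\big\}-\tfrac12z^\top Hz\le\mathbb E\Phi(Z).\tag{14}$$

Let $\Phi$ and $\Phi'$ be any two subsequential limits, along $K_j$ and $T_j$ respectively. Thin the second sequence so that $K_j/T_j\to0$. Since $\rho_T\le\rho_T^K$, inequality (14) gives
$$\Phi'(z)\le\mathbb E\Phi(Z)\qquad\text{for every }z.$$

Taking $\Phi'=\Phi$ shows that the continuous function $\Phi$ never exceeds its mean under a law with full support. Hence $\Phi$ is constant. The same inequality, applied in both orders, shows that any two limiting constants are equal. Thus $\Phi_T$ converges locally uniformly to a constant $\kappa$. ∎

**Proof of Theorems 1 and 2.** Proposition 2 shows that almost every budget is regular. By Lemma 2, we may assume that all prices are positive. Proposition 4 gives $\operatorname{Gap}(0)<\infty$. Applied to both $\pi$ and $\pi^*$, it also gives Theorem 2.

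For $c=Tb+\sqrt Tz$ with $z$ bounded,
$$Tg(p)+p\cdot c-T\phi(c/T)=T\psi(c/T)=\tfrac12z^\top Hz+o(1).$$
Proposition 5 therefore gives (2).

Dominated convergence gives $t(\lambda_t-\lambda_{t-1})\to\frac12\operatorname{tr}(H\Sigma)$. By (3), $|u(p')-u(p)|\le n|p'-p|$. Near $b$, the map $u$ sends an optimal price at $y$ to $y$, so $H$ is nonsingular. It is positive semidefinite by concavity, and hence $\operatorname{tr}(H\Sigma)>0$.

Suppose finally that $\operatorname{Gap}(K)$ does not tend to zero. Then there are $K_j\to\infty$, $T_j>K_j$ and admissible capacities $c_j$ for which $\rho_{T_j}^{K_j}(c_j)-\rho_{T_j}(c_j)$ is bounded away from zero. By monotonicity in $K$, we may assume that $K_j\le\sqrt{T_j}$. Passing to a subsequence, we may also assume that the $c_j$ lie in one class and that $(c_j-T_jb)/\sqrt{T_j}\to z$. Then (14), with $\Phi\equiv\kappa$, and Proposition 5 give
$$\limsup_j\big\{\rho_{T_j}^{K_j}(c_j)-\lambda_{T_j}\big\}\le\kappa+\tfrac12z^\top Hz=\lim_j\big\{\rho_{T_j}(c_j)-\lambda_{T_j}\big\}.$$
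This is a contradiction. ∎

## Appendix D. Proof of Theorem 3

Take $T$ large, and put $\epsilon=\epsilon_T(c)$, $q=F(\epsilon)$ and $N=Tq$. Then $\epsilon$ has order $T^{-1/(r+1)}$, and $N$ has order $T^{1/(r+1)}$.

Measure weights and capacity in units of $\epsilon$. On $(0,4]$ the density becomes $qrw^{r-1}\{1+O(\epsilon^\alpha)\}$, and the budget becomes
$$b=\frac{qr}{r+1}\{1+O(\epsilon^\alpha)\}.$$
For $|y|\le1/4$, the threshold $h$ at budget $b(1+y)$ satisfies $h^{r+1}-1=y\{1+O(\epsilon^\alpha)\}$. The price $1/h$ and the fluid value are therefore
$$p(y)=1-\frac y{r+1}+O(y^2+\epsilon^\alpha|y|),\tag{15}$$
$$\phi(b(1+y))=q+b\Big\{y-\frac{y^2}{2(r+1)}+O(|y|^3+\epsilon^\alpha y^2)\Big\}.\tag{16}$$

*The capacity process.* Choose $\delta$ small and $n_0$ large. Let $\tau$ be the first period with $t\le n_0/q$ or $|\widehat X_t/(tb)-1|>\delta$, and put
$$Y_t=\frac{\widehat X_{t\vee\tau}}{(t\vee\tau)b}-1.$$
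Before $\tau$, every item below the threshold fits. Thus $Y$ is a mean-zero martingale with $|Y_t|\le2\delta$ and increments at most $C/(qt)$. Its conditional variances are
$$\mathbb E[(Y_{t-1}-Y_t)^2\mid\mathcal F_t]=\frac{\mathbf 1\{t>\tau\}}{(t-1)^2b^2}\cdot\frac{qr}{r+2}\{1+O(|Y_t|+\epsilon^\alpha+q)\}.\tag{17}$$

The martingale Bernstein inequality of Freedman (1975) gives
$$\mathbb P\Big(\max_{t'\ge t}|Y_{t'}|\ge s\Big)\le2e^{-qts^2/C}\qquad\text{for }0<s\le1.$$
Consequently $\mathbb P(\tau\ge t)\le Ce^{-qt/C}$, $q\,\mathbb E\tau\le C$, and $\mathbb E|Y_t|^k\le C\min\{1,(qt)^{-k/2}\}$ for $k\le4$.

*The gap and the pathwise bound.* Apply Proposition 3 with $\Lambda_t=1-Y_t/(r+1)$, which lies in $[\frac12,\frac32]$, and with $s_0=\frac14$. Put $\eta_t=\frac14$ for $t\le\tau$, and
$$\eta_t=C_1\{Y_t^2+\epsilon^\alpha|Y_t|+(qt)^{-1}\}\qquad\text{for }t>\tau.$$
Our choice of $\delta$ and $n_0$ makes $\eta_t\le\frac14$.

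Condition (a) follows from (17), and (c) follows from (15). For (b), the inequality $|a_t|\le sW_t$ forces $W_t\in[\frac12,4]$ and $|1/W_t-\Lambda_t|\le s+\eta_t$. The density is at most $Cq$ on that interval. For (d), use $\mathbb P(W\le2)\le Cq$ and $\widehat X_\tau\le2\tau b$. Finally,
$$\Xi\le C+C\sum_{n_0/q<t\le T}q\big\{(qt)^{-2}+\epsilon^{2\alpha}(qt)^{-1}\big\}\le C(1+\epsilon^{2\alpha}\log T)\le C.$$
This proves the bounded gap and the pathwise inequality. The heuristic's decisions from period $\tau$ on were never specified, so the argument also covers a fixed terminal cutoff.

*The mean.* From period $\tau$ on, the expected number of selections is at most the fluid bound $\tau\phi(\widehat X_\tau/\tau)\le Cq\tau$. By (16) and the moment bounds,
$$\widehat v_T=\sum_{t=1}^T\mathbb E\phi(b(1+Y_t))+O(1)=N-\frac b{2(r+1)}\sum_{t=1}^T\mathbb EY_t^2+O(1).$$
Orthogonality and (17) give
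$$\sum_{t=1}^T\mathbb EY_t^2=\sum_{s=2}^T(s-1)\,\mathbb E(Y_{s-1}-Y_s)^2=\frac{qr}{(r+2)b^2}\{\log N+O(1)\}.$$
Hence
$$\widehat v_T=N-\frac{\log N}{2(r+2)}+O(1).$$
Since $\log N=(\log T)/(r+1)+O(1)$, the stated expansion follows.

*The prophet.* Let $U(p)=pTb+\sum_t(1-pW_t)_+$, and let $\widehat p$ minimize $U$ over $p\ge0$. Linear programming duality and rounding give
$$U(\widehat p)-1\le V_T^{\mathrm{off}}\le U(1),\qquad\mathbb EU(1)=N.$$
The slope $U'(1)$ has mean zero and variance at most $N$. For $0<s\le\frac12$, the slope $U'(1\pm s)$ has a mean of sign $\pm$ and size at least $Ns/C$. It is a sum of bounded independent terms with total variance at most $CN$. Bernstein's inequality and convexity give
$$\mathbb P(|\widehat p-1|>s)\le2e^{-Ns^2/C}.$$
When $|\widehat p-1|\le\frac12$, use $U(1)-U(\widehat p)\le|U'(1)|\,|\widehat p-1|$. Otherwise use $U(1)-U(\widehat p)\le U(1)$, together with $\|U(1)\|_2\le CN$. The Cauchy–Schwarz inequality gives $\mathbb E[U(1)-U(\widehat p)]\le C$. ∎

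## Appendix E. Proof of Proposition 1

At $b=1/16$, the threshold is $1/2$ and the price is $p=2$. The price is Lipschitz near $b$, and the margin condition holds. Define $\psi$ and $G_t$ as before. Then $\psi'$ is Lipschitz, with some constant $L$, and direct calculation gives
$$\psi'(b+y)=\tfrac{32}3y-\tfrac{16}3|y|+O(y^2).$$
Put $m_t=\mathbb E\psi'(G_t)$. Then $m_t=-\frac{16}3\mathbb E|G_t-b|+O(1/t)$. By the central limit theorem, $\sqrt t\,m_t$ converges to a negative constant.

Let $h_1,\dots,h_T$ be deterministic, with $\sum_th_t=0$ and $|h_t|\le Ct^{-1/2}$. Consider the policy that starts with $M_T=b$, uses the fluid rule for the budget $M_t+h_t$, and updates
$$M_{t-1}=M_t-\frac{W_ty_t-M_t-h_t}{t-1}.$$
Stop in the first period $\tau$ with $t=t_0$ or $|M_t-b|>\delta$, and reject everything afterward.

By induction, $X_t=tM_t+\sum_{s\le t}h_s$ for $t\ge\tau$. Thus, for large $t_0$, every item fits before $\tau$, and $X_\tau\le C\tau$.

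The proof of parts (i) and (ii) of Lemma 1 applies with $|M_s+h_s-b|$ in place of $|M_s-b|$. As in (10) and (11), the expected loss of this policy is
$$\sum_t\mathbb E\psi(G_t+h_t)+O(1).$$
The same argument shows that the expected loss of $\widehat\pi$ is $\sum_t\mathbb E\psi(G_t)+O(1)$.

Take $h_t=-(m_t-\bar m)/L$, where $\bar m=T^{-1}\sum_tm_t=O(T^{-1/2})$. Since $\psi(y+h)\le\psi(y)+\psi'(y)h+\frac L2h^2$, we obtain
$$v_T^*-\widehat v_T\ge\frac1{2L}\Big(\sum_{t\le T}m_t^2-T\bar m^2\Big)-C\ge C^{-1}\log T-C.$$
Finally, $v_T^K\le\widehat v_T+K$, because the two policies agree before the last $K$ periods. ∎
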